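# Robust fixed-rank BUG integration with every explicit Runge–Kutta tableau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang recently proved that the basis-update and Galerkin (BUG) integrator reaches high order without basis augmentation, uniformly in small singular values, provided the Runge–Kutta tableau satisfies additional stage conditions. We remove these conditions. With the internal stages computed in triangular coordinates, every explicit $s$-stage method of classical order $p$ gives a robust method of order $p$. It uses $s$ field evaluations, all at matrices of rank at most $r$, and one unaugmented BUG update. The stages do have to be changed: with BUG or truncated-SVD stages, the classical fourth-order method has robust order only two. We also remove the dimension and the rank from the underlying BUG error bound, and enlarge its step-size range from $hL\le1/\sqrt{2r}$ to the optimal range $hL<\pi/2$.

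## 1. Setting and previous results

We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_2$ for the operator norm. We approximate the solution of
$$\dot A(t)=F(t,A(t)),\qquad A(t)\in\mathbb R^{m\times n},\quad 0\le t\le T,$$
by matrices of rank at most $r$, where $1\le r\le\min(m,n)$. The field is continuous on $\mathcal I\times\mathbb R^{m\times n}$, where the interval $\mathcal I$ contains $[0,T]$ and all stage times. Throughout, for some $L>0$ and $\varepsilon\ge0$,
$$\|F(t,X)-F(t,Z)\|\le L\|X-Z\|,\tag{L}$$
$$\|(I-XX^+)F(t,X)(I-X^+X)\|\le\varepsilon\quad\text{if }\operatorname{rank}X\le r.\tag{N}$$
Put $\varphi(t)=(e^{Lt}-1)/L$.

Let $Y=USV^\top$, where $U,V$ have $r$ orthonormal columns and $S$ may be singular. Given an increment $\Delta$, put $Z=Y+\Delta$. Choose any $U_1,V_1$ with $r$ orthonormal columns whose ranges contain those of $ZV$ and $Z^\top U$, respectively. The unaugmented BUG update [1, 3] is
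$$\operatorname{BUG}(Y,\Delta)=U_1U_1^\top ZV_1V_1^\top .$$

Let $t_k=kh$ and $Y_{k+1}=\operatorname{BUG}(Y_k,\Delta_k)$. Let $A_k$ be the exact solution with $A_k(t_k)=Y_k$, and set
$$d_k=\|Y_k+\Delta_k-A_k(t_{k+1})\|,\qquad d=\max_kd_k,\qquad\delta=\|Y_0-A(0)\|.$$
A method has *robust order $p$* if its error is $O(\delta+\varepsilon+h^p)$, with constants and step-size restriction independent of small singular values. Such bounds go back to Kieri, Lubich and Walach [4].

**The best known fixed-rank results.** Zhang [1] assumes that $F$ is bounded and that (N) holds in the operator norm with a constant $\varepsilon_r$. This implies (N) with $\varepsilon=\sqrt{\min(m,n)}\,\varepsilon_r$. For $hL\le1/\sqrt{2r}$ he proves
$$\|Y_k-A(t_k)\|\le e^{LT}\delta+\varphi(T)\Bigl(2\frac dh+3\sqrt{2\min(m,n)}\,\varepsilon_r\Bigr).\tag{1}$$
He then considers explicit Runge–Kutta increments with *BUG stages*:
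$$Y_{k,i}=\operatorname{BUG}\Bigl(Y_k,\,h\sum_{j<i}a_{ij}F_j\Bigr),\quad F_i=F(t_k+c_ih,Y_{k,i}),\quad\Delta_k=h\sum_ib_iF_i,\tag{2}$$
where $c_i=\sum_ja_{ij}$. Robust order $p$ is proved under extra coefficient conditions, which force every stage with $b_i\ne0$ to be accurate to $O(h^p+h\varepsilon)$. Merson's five-stage method satisfies them for $p=4$. The classical four-stage method RK4 does not.

Zhang and Hu [2] proved the analogous results for projector splitting, with the same conditions and step-size range. The analysis of projected Runge–Kutta methods by Kieri and Vandereycken [5] also depends on stage accuracy.

**Other approaches.** Nobile and Riffaud [6] treat arbitrary tableaux, with bases of up to $2rs$ columns and an additional truncation term in the error bound. Hauck, Kusch and Schotthöfer [7] use up to $(s+1)r$ columns. Step-truncation methods [8, 9] let the rank grow. Regularized Runge–Kutta methods for the parameters [10] have a step-size restriction tied to the regularization.

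## 2. New results

**Theorem 1 (dimension-free and rank-free bound).** Assume (L) and (N). Let $\Lambda>L$ and $0\le\Lambda h<\pi/2$, and put $\varepsilon_\Lambda=\varepsilon\Lambda/\sqrt{\Lambda^2-L^2}$. For every increment,
$$\|Y_{k+1}-A_k(t_{k+1})\|\le\frac{\sqrt2}{\cos\Lambda h}\bigl(d_k+\varepsilon_\Lambda\varphi(h)\bigr).\tag{3}$$
In particular, for $0<hL\le1/2$,
$$\|Y_k-A(t_k)\|\le e^{Lt_k}\delta+\varphi(t_k)\Bigl(2\frac dh+3\varepsilon\Bigr).\tag{4}$$
For the projector-splitting update $U_1U_1^\top Z$ of [2], estimate (3) holds without the factor $\sqrt2$.

For both updates, even when $\varepsilon=0$, the coefficient of $d_k$ cannot be smaller than $1/\cos Lh$, and no finite coefficient works at $hL=\pi/2$.

For the main theorem we assume:

**(S)** $F\in C^{p+1}$, and $F$ and its derivatives of order at most $p+1$, as multilinear maps, have norm at most $M$.

This is stronger than the regularity along solutions assumed in [1]. It asks for one more derivative than classical Runge–Kutta theory does.

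**Theorem 2 (every explicit tableau).** Assume (L), (N) and (S). Take any explicit $s$-stage Runge–Kutta method of classical order $p\ge1$, and put
$$\alpha=\max\Bigl\{\sum_i|b_i|,\ \max_i\sum_j|a_{ij}|\Bigr\}\ge1.$$
The algorithm of Section 4 uses, per step, $s$ evaluations of $F$ at matrices of rank at most $r$ and one unaugmented BUG update. Suppose each evaluation has error at most $\eta$, where $0\le\eta\le M$. Then, for $0<hL\le1/2$,
$$\|Y_k-A(t_k)\|\le e^{Lt_k}\delta+\varphi(t_k)\bigl((3+\alpha)\varepsilon+3\alpha\eta+Ch^p\bigr).\tag{5}$$
The constant $C$ depends only on the tableau, $p,r,L,M,T$, and an upper bound for $\|Y_0\|$. It is independent of $m$, $n$, $\varepsilon$ and small singular values.

Thus RK4 attains robust order four with four rank-$r$ evaluations, and the Dormand–Prince methods attain their orders five and eight. The next theorem shows that this is impossible with the stages (2), however smooth $F$ is.

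**Theorem 3 (order reduction with BUG stages).** Take an explicit tableau of order at least two with $0\le c_i\le1$, and put $\beta_i=2\sum_ja_{ij}c_j-c_i^2$. Suppose that
$$\sum_{i:\,\beta_i=\beta}b_i\ne0\quad\text{for some }\beta\ne0.\tag{6}$$
Then there are $T,c>0$ and an autonomous $F\in C_c^\infty(\mathbb R^{4\times4};\mathbb R^{4\times4})$, satisfying (N) with $r=3$ and $\varepsilon=0$, with the following property. For every sufficiently small $h$ with $T/h\in\mathbb N$, there is $Y_0=A(0)$ of rank three and norm at most two for which method (2) gives
$$\|Y_{T/h}-A(T)\|\ge ch^2.$$
For RK4 the same holds when every BUG update is replaced by best rank-three approximation.

Since $\beta_2=-c_2^2$, condition (6) holds whenever all weights are nonnegative and $b_2c_2>0$. This includes RK4, the $3/8$ rule, Kutta's third-order method and the three-stage third-order SSP method. More generally, for nonnegative weights, robust order three of (2) requires $\beta_i=0$ whenever $b_i\neq0$. This is exactly the sufficient stage condition of [1] for $p=3$.

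Finally, Theorem 1 gives arbitrary order with constants free of $r$ as well, assuming smoothness only of the exact solution. Rank-adaptive Adams methods were studied in [8].

**Corollary 4.** Assume (L), (N) and $A\in C^{p+1}$. For $k\ge p-1$, use the $p$-step Adams–Bashforth increments $\Delta_k=h\sum_{j=0}^{p-1}\gamma_jF(t_{k-j},Y_{k-j})$. If the starting values have rank at most $r$ and error at most $\delta$, then for $hL\le1/2$,
$$\|Y_k-A(t_k)\|\le C(p,L,T)\bigl(\delta+\varepsilon+h^p\max_t\|A^{(p+1)}(t)\|\bigr).$$

## 3. Proofs of Theorem 1 and Corollary 4

As in [2], we find a subspace that is aligned with the old basis and nearly contains the rows of the exact solution. The new ingredient is the following operator-norm bound on its speed of rotation.

**Lemma 5.** Let $\operatorname{rank}X\le r$, and let $N$ be an orthogonal projector with $XN=0$. There is a matrix $G=(I-N)GN$ such that
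$$\|G\|_2\le\Lambda,\qquad\|F(t,X)N-XG\|\le\varepsilon_\Lambda .$$

*Proof.* Put $B=F(t,X)N$. For any orthogonal projector $P$ on $\mathbb R^m$, the matrix $X'=(I-P)X$ has rank at most $r$ and satisfies $PX'=0$ and $X'N=0$. Thus (N) gives $\|PF(t,X')N\|\le\varepsilon$, and (L) gives
$$\|PB\|\le L\|PX\|+\varepsilon .$$
Let $H_+$ be the positive part of the symmetric matrix $BB^\top-\Lambda^2XX^\top$, and let $P$ project onto the range of $H_+$. Then
$$\operatorname{tr}H_+=\|PB\|^2-\Lambda^2\|PX\|^2\le\max_{\xi\ge0}\bigl((L\xi+\varepsilon)^2-\Lambda^2\xi^2\bigr)=\varepsilon_\Lambda^2 .$$
With $W=[\Lambda X,\ H_+^{1/2}]$ we have $BB^\top\preceq WW^\top$. By Douglas' factorization lemma [11], $B=WC$ for some $C$ with $\|C\|_2\le1$. That is,
$$B=\Lambda XC_1+H_+^{1/2}C_2,\qquad\|C_1\|_2,\|C_2\|_2\le1 .$$
Multiply on the right by $N$ and take $G=\Lambda(I-N)C_1N$. The remainder has norm at most $\|H_+^{1/2}\|\le\varepsilon_\Lambda$. ∎

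**Lemma 6.** Let $A$ be the solution with $A(t_*)=USV^\top$, and let $0\le\Lambda h<\pi/2$. There is a matrix $\widetilde V$ with $r$ orthonormal columns such that
$$\sigma_{\min}(\widetilde V^\top V)\ge\cos\Lambda h,\qquad\|A(t_*+h)(I-\widetilde V\widetilde V^\top)\|\le\varepsilon_\Lambda\varphi(h).$$

*Proof.* For $h=0$ take $\widetilde V=V$. Otherwise let $l\in\mathbb N$, $\tau=h/l$, $B_j=A(t_*+j\tau)$ and $W_0=V$. Given $W_j$ with $r$ orthonormal columns, put $N_j=I-W_jW_j^\top$ and $X_j=B_j(I-N_j)$. Let $G_j$ be given by Lemma 5 for $X_j,N_j$ at time $t_*+j\tau$, and set
$$O_j=\exp\bigl(\tau(G_j^\top-G_j)\bigr),\qquad W_{j+1}=O_jW_j .$$
The matrix $O_j$ is orthogonal, $O_jN_j=N_j-\tau G_j+O(\tau^2)$, and $B_jG_j=X_jG_j$. Since $A$ is $C^1$, we have, uniformly in $j$,
$$\begin{aligned}\|B_{j+1}N_{j+1}\|=\|B_{j+1}O_jN_j\|&\le\|B_jN_j\|+\tau\|F(t_*+j\tau,B_j)N_j-X_jG_j\|+o(\tau)\\&\le(1+\tau L)\|B_jN_j\|+\tau\varepsilon_\Lambda+o(\tau).\end{aligned}$$
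As $B_0N_0=0$, it follows that $\|B_lN_l\|\le\varepsilon_\Lambda\varphi(h)+o(1)$ as $l\to\infty$.

The block structure of $G_j$ gives $\|G_j^\top-G_j\|_2=\|G_j\|_2\le\Lambda$. Hence, for each unit vector $z$, the points $Vz$ and $W_lz$ are joined on the unit sphere by a path of length at most $\Lambda h$. Therefore $z^\top W_l^\top Vz\ge\cos\Lambda h$. Take $\widetilde V$ to be a subsequential limit of $W_l$ as $l\to\infty$. ∎

**Proof of Theorem 1.** Write $Y_k=USV^\top$ and put
$$B=A_k(t_{k+1}),\quad Z=Y_k+\Delta_k,\quad E=Z-B,\quad P=U_1U_1^\top,\quad R=V_1V_1^\top .$$
Let $\gamma=1/\cos\Lambda h$ and $\omega=\varepsilon_\Lambda\varphi(h)$. With $\widetilde V$ from Lemma 6, the oblique projector $\Theta=V(\widetilde V^\top V)^{-1}\widetilde V^\top$ satisfies $\|\Theta\|_2\le\gamma$. A projector other than $0$ and $I$ has the same norm as its complement [12], so also $\|I-\Theta\|_2\le\gamma$.

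Since $\widetilde V^\top(I-\Theta)=0$, we get $\|B(I-\Theta)\|\le\gamma\omega$. Since $(I-P)Z\Theta=0$,
$$(I-P)B=(I-P)B(I-\Theta)-(I-P)E\Theta .$$
This identity, and the same argument for the transposed equation, give
$$\|(I-P)B\|\le\gamma(\|(I-P)E\|+\omega),\qquad\|B(I-R)\|\le\gamma(\|E(I-R)\|+\omega).$$
As in [1], use the orthogonal decomposition $PZR-B=PER-(I-P)B-PB(I-R)$. The triangle inequality in $\mathbb R^3$ yields
$$\|PZR-B\|\le\gamma\bigl(\|PER\|^2+\|(I-P)E\|^2+\|E(I-R)\|^2\bigr)^{1/2}+\sqrt2\gamma\omega\le\sqrt2\gamma(\|E\|+\omega).$$
This is (3). In the same way, $PZ-B=PE-(I-P)B$ has norm at most $\gamma(\|E\|+\omega)$.

For $hL\le1/2$ take $\Lambda=\sqrt2L$. Then $\cos\Lambda h\ge3/4$ and $\varepsilon_\Lambda=\sqrt2\varepsilon$. By (3) and Gronwall's inequality, $e_k=\|Y_k-A(t_k)\|$ satisfies
$$e_{k+1}\le e^{Lh}e_k+2d_k+3\varepsilon\varphi(h).\tag{7}$$
Now (4) follows from $h\le\varphi(h)$ and $\varphi(h)\sum_{j<k}e^{Ljh}=\varphi(t_k)$.

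For sharpness, let $m=n=2$ and $r=1$, and take
$$F(X)=LX\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Y_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Z=\begin{pmatrix}\cos Lh&\sin Lh\\\xi&0\end{pmatrix},\quad\xi>0 .$$
Then $\varepsilon=0$ and $d_0=\xi$, and $P$ projects onto $(\cos Lh,\xi)^\top$. Either update has error at least $\|(I-P)A(h)\|=\xi/\sqrt{\cos^2Lh+\xi^2}$. Let $\xi\to0$. ∎

**Proof of Corollary 4.** Let $M'=\max\|A^{(p+1)}\|$. The increments of $A_k$ and $A$ over $[t_k,t_{k+1}]$ differ by at most $(e^{Lh}-1)e_k$. The Adams quadrature error and (L) therefore give
$$d_k\le C_pM'h^{p+1}+hL\sum_j|\gamma_j|e_{k-j}+(e^{Lh}-1)e_k .$$
By (7), $\hat e_k=\max_{j\le k}e_j$ satisfies $\hat e_{k+1}\le(1+C_p'Lh)\hat e_k+C_p'h(\varepsilon+M'h^p)$. Iterate this inequality. ∎

## 4. Triangular stages

Applying a Runge–Kutta method in local coordinates is classical [14, §IV.5]. We use coordinates given by a triangular factorization, ordered by the singular values of the current approximation.

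### Coordinates

Fix a step. Let $Y=Y_k$ have rank $\rho\le r$ and positive singular values $\sigma_1\ge\dots\ge\sigma_\rho$. Our assumptions are invariant under orthogonal changes of basis, so we may take
$$Y=\operatorname{diag}(\sigma_1,\dots,\sigma_\rho,0,\dots)\in\mathbb R^{m\times n}.$$
Call $\min(i,j)$ the *level* of the entry $(i,j)$. Write $X_\ell$ for the lower triangular part of $X$, including the diagonal, and put $X_u=X-X_\ell$.

Let $\mathcal W$ be the space of pairs $w=(x,y)$ in which $x\in\mathbb R^{m\times m}$ is lower triangular, $y\in\mathbb R^{n\times n}$ is strictly upper triangular, and both vanish at levels above $\rho$. Its norm is $|w|=(\|x\|^2+\|y\|^2)^{1/2}$. If $\rho=0$, then $\mathcal W=\{0\}$. Define
$$\Psi(w)=(I+x)Y(I+y),\qquad Dw=xY+Yy,\qquad J_wX=X_\ell(I+y)+(I+x)X_u .$$
Then $\operatorname{rank}\Psi(w)\le r$ and $\Psi'(w)=J_wD$.

The map $D$ multiplies entries of level $j$ by $\sigma_j$. Its pseudoinverse $D^+:\mathbb R^{m\times n}\to\mathcal W$ divides entries of level $j\le\rho$ by $\sigma_j$ and discards the others.

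The operator $J_w-I$ is linear in $w$, and
$$\|J_w-I\|_2\le|w|,\qquad(J_w-I)Dv=(J_v-I)Dw .\tag{8}$$
The inequality is Cauchy–Schwarz. For $v=(x',y')$, both sides of the identity equal $x'Yy+xYy'$.

On the ball $\mathcal B=\{|w|\le1/2\}$ we consequently have
$$\|J_w\|_2\le\tfrac32,\qquad\|J_w^{-1}\|_2\le2,\qquad\|\Psi(w)-\Psi(\bar w)\|\le\tfrac32\|D(w-\bar w)\|.\tag{9}$$
We also have $\|I+x\|_2\|I+y\|_2\le1+2^{-1/2}+\frac18<2$ there. The inverse of $J_w$ is explicit:
$$J_w^{-1}Z=(I+x)\Phi_\ell+\Phi_u(I+y),\qquad\Phi=(I+x)^{-1}Z(I+y)^{-1}.\tag{10}$$
Indeed, the two summands are lower and strictly upper triangular, so $J_w$ maps their sum to $(I+x)\Phi(I+y)=Z$.

Let $w_{\le j}$ be the part of $w$ of level at most $j$. Define $\operatorname{cut}(w)=w_{\le j}$, where $j\in\{0,\dots,\rho\}$ is the largest index with $|w_{\le j}|\le1/2$.

### The algorithm

For $i=1,\dots,s$, with $t_{k,i}=t_k+c_ih$, compute
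$$w_i=\operatorname{cut}\Bigl(h\sum_{j<i}a_{ij}v_j\Bigr),\qquad F_i=F(t_{k,i},\Psi(w_i)),\qquad v_i=D^+J_{w_i}^{-1}F_i .$$
Then set
$$Y_{k+1}=\operatorname{BUG}\Bigl(Y_k,\ h\sum_ib_iF_i\Bigr).$$
In Theorem 2, $F_i$ may be any matrix within distance $\eta$ of $F(t_{k,i},\Psi(w_i))$. The algorithm uses no tolerance and no knowledge of $L$ or $\varepsilon$.

### Implementation

Only thin factors are needed. Obtain the compact SVD $Y_k=U\Sigma V^\top$ from the $r\times r$ core. Represent $w$ by $(G-U,\,H-V^\top)$, where $G=(I+x)U$ and $H=V^\top(I+y)$. Then $\Psi(w)=G\Sigma H$, and level $j$ consists of column $j$ of $G-U$ and row $j$ of $H-V^\top$.

The $\rho\times\rho$ matrices $g=U^\top G$ and $q=HV$ are triangular and lie within $1/2$ of the identity. With $B=g^{-1}U^\top F_iVq^{-1}$, formula (10) becomes
$$v_i=\Bigl((F_iVq^{-1}-GB_u)\Sigma^{-1},\ \ \Sigma^{-1}(g^{-1}U^\top F_i-B_\ell H)\Bigr).$$
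A stage therefore needs $F_iV$, $U^\top F_i$ and, for a fixed tableau, $O((m+n)r^2)$ further operations. Although $\Sigma^{-1}$ appears, the $\eta$ term in (5) shows that it does not amplify evaluation errors.

## 5. Proof of Theorem 2

The coordinate field $D^+J_w^{-1}F(t,\Psi(w))$ need not be bounded uniformly in $\sigma_\rho$. The key lemma provides a uniformly smooth substitute, which is used only in the analysis.

**Lemma 7 (uniformly smooth approximate lift).** There is a $C^p$ map $f:\mathcal I\times\mathcal B\to\mathcal W$ such that:

1. $\|F(t,\Psi(w))-J_wDf(t,w)\|\le5\sqrt r\,\varepsilon$.
2. $|f(t,w)|\le10\sqrt r\,L$.
3. The derivatives of $f$ up to order $p$ are bounded in terms of $p,r,M$ and an upper bound for $\|Y\|$ only.

*Proof.* Group the singular values dyadically. For $\nu\in\mathbb Z$ put
$$\lambda_\nu=2^{-\nu},\qquad S_\nu=\{j\le\rho:\lambda_\nu/2<\sigma_j\le\lambda_\nu\},\qquad\mathcal N=\{\nu:S_\nu\ne\emptyset\}.$$
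The set $\mathcal N$ has at most $r$ elements.

For $\nu\in\mathcal N$, let $\Pi_\nu$ be the orthogonal projector that keeps the entries with level in $S_\nu$. Let $Y^\nu$ be $Y$ with all singular values $\le\lambda_\nu$ replaced by zero. Let $\Pi_\infty$ keep the levels above $\rho$, and put $Y^\infty=Y$. The projectors $\Pi_\nu$, $\nu\in\mathcal N\cup\{\infty\}$, are mutually orthogonal and sum to the identity.

Write $\Psi_\nu(w)=(I+x)Y^\nu(I+y)$ and define
$$f(t,w)=\sum_{\nu\in\mathcal N}D^+\Pi_\nu J_w^{-1}\bigl[F(t,\Psi(w))-F(t,\Psi_\nu(w))\bigr].\tag{11}$$

*Part 1.* By construction,
$$J_w^{-1}F(t,\Psi(w))-Df(t,w)=\sum_{\nu\in\mathcal N\cup\{\infty\}}\Pi_\nu J_w^{-1}F(t,\Psi_\nu(w)).\tag{12}$$
Fix $\nu$, and put $X=\Psi_\nu(w)$ and $l=\operatorname{rank}Y^\nu$. By (N), we can write $F(t,X)=Z+R$, where $\|R\|\le\varepsilon$ and $Z=B_1X+XB_2$ for some matrices $B_1,B_2$.

For this $Z$, the matrix $\Phi$ in (10) has the form $B_1'Y^\nu+Y^\nu B_2'$, so it vanishes at levels above $l$. Hence $\Phi_\ell$ is supported in the first $l$ columns and $\Phi_u$ in the first $l$ rows. By (10), $J_w^{-1}Z$ also vanishes at levels above $l$. Since $\Pi_\nu$ keeps only levels above $l$,
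$$\|\Pi_\nu J_w^{-1}F(t,X)\|=\|\Pi_\nu J_w^{-1}R\|\le2\varepsilon .$$
The terms of (12) are orthogonal, so their sum has norm at most $2\sqrt{r+1}\,\varepsilon$. Applying $J_w$ gives the bound $3\sqrt{r+1}\,\varepsilon\le5\sqrt r\,\varepsilon$.

*Part 2.* Put $\tau_\nu=\|Y-Y^\nu\|$. Summing a geometric series gives
$$\sum_{\nu\in\mathcal N}\frac{\tau_\nu^2}{\lambda_\nu^2}\le\sum_{j\le\rho}\ \sum_{\nu:\,\lambda_\nu\ge\sigma_j}\frac{\sigma_j^2}{\lambda_\nu^2}\le\frac43r .\tag{13}$$
The bracket in (11) has norm at most $2L\tau_\nu$, and $\|D^+\Pi_\nu\|_2\le2/\lambda_\nu$. The terms of (11) are orthogonal, so
$$|f|^2\le\sum_{\nu\in\mathcal N}(8L\tau_\nu/\lambda_\nu)^2\le100\,rL^2 .$$

*Part 3.* The bracket in (11) equals
$$\int_0^1\partial_XF\bigl(t,(1-\xi)\Psi_\nu(w)+\xi\Psi(w)\bigr)\bigl[(I+x)(Y-Y^\nu)(I+y)\bigr]\,d\xi .$$
By the chain and product rules, its derivatives in $(t,w)$ up to order $p$ are bounded by $C(p,M,\|Y\|)\,\tau_\nu$. By (8) and (9), the $a$-th derivative of $w\mapsto J_w^{-1}$ is bounded by $a!\,2^{a+1}$. The derivatives of the $\nu$-th term of (11) are therefore bounded by $C'\tau_\nu/\lambda_\nu$. Orthogonality and (13) finish the proof. ∎

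**Lemma 8 (stability of the cutoff).** If $w,\bar w\in\mathcal W$ and $|\bar w|\le1/4$, then
$$\|D(\operatorname{cut}(w)-\bar w)\|\le\sqrt2\,\|D(w-\bar w)\| .$$

*Proof.* We may assume $\operatorname{cut}(w)=w_{\le j}$ with $j<\rho$. Then $|w_{\le j+1}|>1/2$, so $|(w-\bar w)_{\le j+1}|>1/4$. Hence
$$\|D(w-\bar w)\|\ge\sigma_{j+1}/4\ge\|D(\bar w-\bar w_{\le j})\| .$$
Now use $\|D(w_{\le j}-\bar w)\|^2=\|D(w-\bar w)_{\le j}\|^2+\|D(\bar w-\bar w_{\le j})\|^2$. ∎

We also need the classical local error bound [13, Theorem II.3.1]. Suppose a vector field is $C^p$ on a region containing the exact solution and the stages for all step sizes in $[0,h]$. Then an explicit method of order $p$ has local error at most $Ch^{p+1}$. Here $C$ depends only on the tableau, an upper bound for $h$, and the norms of the field and its derivatives up to order $p$ as multilinear maps. The proof is a Taylor expansion in $h$ and does not involve the dimension.

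**Proof of Theorem 2.** The BUG update applies orthogonal projections to $Y_k+\Delta_k$. Hence $\|Y_k\|\le\|Y_0\|+2\alpha MT$, and the bounds of Lemma 7 are uniform in $k$. By (4), it suffices to prove
$$d_k\le Ch^{p+1}+\alpha h\bigl(\tfrac12\varepsilon+\tfrac32\eta\bigr).\tag{14}$$
Put $\theta=\alpha h\sqrt rL$. If $\theta>1/100$, then (14) follows from
$$d_k\le(\alpha+1)Mh+\alpha h\eta\le(\alpha+1)M(100\alpha\sqrt rL)^ph^{p+1}+\alpha h\eta .$$
So assume $\theta\le1/100$.

*Step 1: a smooth reference problem.* On $[t_k,t_{k+1}]$ consider
$$\dot{\bar w}=f(t,\bar w),\qquad\dot Q=F(t,\Psi(\bar w)),\qquad\bar w(t_k)=0,\quad Q(t_k)=0 .$$
Its Runge–Kutta stages are
$$\bar w_i=h\sum_{j<i}a_{ij}\bar v_j,\qquad\bar v_i=f(t_{k,i},\bar w_i),\qquad\bar F_i=F(t_{k,i},\Psi(\bar w_i)).$$
By Lemma 7(2), the solution $\bar w(t)$ and all stages $\bar w_i$ exist and have norm at most $10\theta\le1/10$. The same is true for smaller step sizes. Lemma 7(3) and the classical local error bound give
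$$\Bigl\|h\sum_ib_i\bar F_i-Q(t_{k+1})\Bigr\|\le Ch^{p+1}.\tag{15}$$

*Step 2: comparison with the exact flow.* By Lemma 7(1), the curve $\Psi(\bar w(t))$ starts at $Y_k$ and solves the matrix differential equation with defect at most $5\sqrt r\,\varepsilon$. Gronwall's inequality gives
$$\|\Psi(\bar w(t))-A_k(t)\|\le5\sqrt r\,\varepsilon\varphi(h)\le6\sqrt r\,\varepsilon h .$$
Using (L) and integrating, we obtain
$$\|Y_k+Q(t_{k+1})-A_k(t_{k+1})\|\le6\sqrt rLh^2\varepsilon\le0.06\,h\varepsilon .\tag{16}$$

*Step 3: comparison with the computed stages.* Put $E=\max_i\|D(w_i-\bar w_i)\|$. Since $DD^+$ is an orthogonal projector that fixes $D\bar v_i$,
$$\|D(v_i-\bar v_i)\|\le\|J_{w_i}^{-1}F_i-D\bar v_i\|\le2\|F_i-J_{w_i}D\bar v_i\| .$$
The symmetry in (8) gives
$$F_i-J_{w_i}D\bar v_i=(F_i-\bar F_i)+(\bar F_i-J_{\bar w_i}D\bar v_i)-(J_{\bar v_i}-I)D(w_i-\bar w_i).$$
By (8), (9) and Lemma 7, the three terms have norms at most
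$$\eta+\tfrac32LE,\qquad5\sqrt r\,\varepsilon,\qquad10\sqrt rLE,$$
respectively. Thus
$$\|D(v_i-\bar v_i)\|\le23\sqrt rLE+10\sqrt r\,\varepsilon+2\eta .$$
Lemma 8 now yields
$$E\le23\sqrt2\,\theta E+\sqrt2\,\alpha h(10\sqrt r\,\varepsilon+2\eta).$$
Since $23\sqrt2\,\theta<1/3$, we obtain $E\le\alpha h(22\sqrt r\,\varepsilon+5\eta)$. Hence $LE\le0.22\,\varepsilon+0.05\,\eta$, and
$$\Bigl\|h\sum_ib_i(F_i-\bar F_i)\Bigr\|\le\alpha h\bigl(\eta+\tfrac32LE\bigr)\le\alpha h(0.33\,\varepsilon+1.075\,\eta).\tag{17}$$
Adding (15), (16) and (17) proves (14). ∎

## 6. Proof of Theorem 3

We choose a singular value of size $h^2$, the same size as the stage errors. The BUG update then acts nonlinearly on these errors and destroys their classical cancellation. A separate diagonal entry accumulates the resulting defect.

In this section $e_1,\dots,e_4$ are the coordinate vectors. We identify $\mathbb R^3$ with the span of the first three.

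**The problem.** Let $\Omega=e_2e_1^\top-e_1e_2^\top$, write $[\Omega,Y]=\Omega Y-Y\Omega$, and put
$$F(Y)=\chi(\|Y\|^2)\bigl([\Omega,Y]+Y_{33}\,e_4e_4^\top Y\bigr),$$
where $\chi\in C_c^\infty(\mathbb R)$ equals one on $[0,9]$. Each term has the form $BY$ or $YB$, so $\varepsilon=0$.

For a constant $\mu>0$ to be chosen below, take
$$Y_0=\operatorname{diag}(X_0,1),\qquad X_0=e_1e_1^\top+\mu h^2v_*v_*^\top,\qquad v_*=(e_2+e_3)/\sqrt2 .$$
For $t\le1$ and small $h$, the exact solution is
$$A(t)=\operatorname{diag}\bigl(e^{t\Omega}X_0e^{-t\Omega},\ e^{\mu h^2t/2}\bigr).\tag{18}$$
Below, $T\le1$ and $h$ are sufficiently small. Implied constants depend on $\mu$ and the tableau, but not on $k$, $h$ or $T$.

**A priori bound.** Applying (3) with duration $c_ih$, inductively in $i$, gives
$$Y_{k,i}=A_k(t_k+c_ih)+O(h^2).\tag{19}$$
Since $\sum b_i=1$ and $\sum b_ic_i=1/2$, it follows that $d_k=O(h^3)$. By (4),
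$$\|Y_k-A(t_k)\|=O(Th^2)\qquad(t_k\le T).\tag{20}$$
In particular, $\chi=1$ at all stages.

**Structure of one step.** We show by induction that the iterates and stages are symmetric and block diagonal. Suppose that $Y_k=\operatorname{diag}(X,z)$ with $X$ symmetric.

Conjugation by $e^{-t_k\Omega}$ commutes with $F$ and fixes the entries $(3,3)$ and $(4,4)$. After this orthogonal change of basis, (20) gives $X=X_0+O(Th^2)$ and $z=1+O(h^2)$. As $\operatorname{rank}X\le2$, we can write
$$X=\lambda uu^\top+h^2\mu'vv^\top,\qquad\lambda=1+O(h^2),\quad u=e_1+O(h^2),$$
with orthonormal $u,v$. Then $e_1^\top v=O(h^2)$. Comparing the lower $2\times2$ blocks of $X$ and $X_0$, and choosing the sign of $v$, we get
$$(\mu',v)=(\mu,v_*)+O(T+h^2).\tag{21}$$
Thus $Y_k$ has rank three, and both old bases span $\operatorname{span}(u,v,e_4)$.

Treat the endpoint as stage $s+1$, with $a_{s+1,j}=b_j$, $c_{s+1}=1$ and $\beta_{s+1}=0$. Suppose the stages $j<i$ are $\operatorname{diag}(X_j,z_j)$ with $X_j$ symmetric. Before projection, stage $i$ is $\operatorname{diag}(Z_i,z_i)$, where
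$$Z_i=X+h\sum_{j<i}a_{ij}[\Omega,X_j],\qquad z_i=1+O(h).$$
By (19), $X_j=X+c_jh[\Omega,X]+O(h^2)$. Hence
$$Z_i=e^{c_ih\Omega}Xe^{-c_ih\Omega}+\tfrac12\beta_ih^2[\Omega,[\Omega,X]]+O(h^3).$$
We have $[\Omega,[\Omega,e_1e_1^\top]]=2(e_2e_2^\top-e_1e_1^\top)$. With $u_i=e^{c_ih\Omega}u$ and $N_i=\mu'vv^\top+\beta_ie_2e_2^\top$, this gives
$$Z_i=\lambda u_iu_i^\top+h^2\bigl(N_i-\beta_ie_1e_1^\top+O(h)\bigr).\tag{22}$$

The vector $v'=v-(u_i^\top v/u_i^\top u)\,u=v+O(h)$ is orthogonal to $u_i$. Therefore
$$Z_iu=u_i+O(h^2),\qquad h^{-2}Z_iv'=N_iv+O(h).$$
The first component of $N_iv$ is $O(h^2)$, and its third component is bounded away from zero by (21). So $Z_i\operatorname{span}(u,v)$ is two-dimensional, and the orthogonal projector $P_i$ onto it satisfies
$$P_i=e_1e_1^\top+q_iq_i^\top+O(h),\qquad P_iu_i=u_i+O(h^2),\qquad q_i=\frac{N_iv}{\|N_iv\|}.$$
The BUG stage is thus uniquely determined. It equals $\operatorname{diag}(X_i,z_i)$ with $X_i=P_iZ_iP_i$, which completes the induction.

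Since $e_3^\top P_iu_i=O(h^2)$, equations (21) and (22) give
$$(X_i)_{33}=h^2(e_3^\top q_i)^2\,q_i^\top N_iq_i+O(h^3)=h^2\bigl(\mu\,\psi(\beta_i/\mu)+O(T+h)\bigr),\tag{23}$$
where
$$\psi(\xi)=\frac{\frac12(2+\xi)^2+\xi(1+\xi)^2}{\bigl(1+(1+\xi)^2\bigr)^2}.$$
Here we used that, at $(\mu',v)=(\mu,v_*)$, the vector $q_i$ is parallel to $(1+\beta_i/\mu)e_2+e_3$.

**Accumulation.** In each step the $(4,4)$ entry changes by $h\sum_ib_i(X_i)_{33}z_i$. Summing (23) over the $T/h$ steps and subtracting (18), we find
$$(Y_{T/h}-A(T))_{44}=Th^2\Bigl(\mu\Bigl[\sum_ib_i\psi(\beta_i/\mu)-\frac12\Bigr]+O(T+h)\Bigr).\tag{24}$$

The poles of $\psi$ are $-1\pm\mathrm i$, since its numerator equals $1$ at these points. For distinct nonzero real $\beta$, the functions $\zeta\mapsto\psi(\beta\zeta)$ have disjoint sets of poles. By (6), the rational function $\sum_ib_i\psi(\beta_i\zeta)$ therefore has a pole and is not constant.

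Choose $\mu>0$ so that the square bracket in (24) is nonzero. For RK4, where $(\beta_i)=(0,-\frac14,\frac14,0)$, the choice $\mu=\frac14$ gives the value $-\frac4{75}$. Then fix $T$ sufficiently small. Equation (24) gives the lower bound $ch^2$ for all small $h$.

**Truncated SVD.** Let $\mathcal T$ denote best rank-three approximation, and use it in place of the BUG update. Since $\varepsilon=0$, this is the projected Runge–Kutta method of [5]. Take RK4 and $\mu=1$.

We have $\|\mathcal TZ-B\|\le2\|Z-B\|$ whenever $\operatorname{rank}B\le3$, and the exact flow preserves rank at most three by Lemma 6. So (19) and (20) remain valid, and the induction leads to (21) and (22) as before.

By (22), $Z_i$ has a dominant unit eigenvector $\tilde u=u_i+O(h^2)$, and
$$(I-\tilde u\tilde u^\top)Z_i(I-\tilde u\tilde u^\top)=h^2\bigl(N_i+O(h)\bigr).$$
At $(\mu',v)=(1,v_*)$, the nonzero block of $N_i$ is
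$$\begin{pmatrix}\frac12+\xi&\frac12\\\frac12&\frac12\end{pmatrix},\qquad\xi=\beta_i\in\{0,\pm\tfrac14\}.$$
Its eigenvalue $\frac12(1+\xi+\sqrt{1+\xi^2})$ strictly dominates the other in modulus. The truncation therefore keeps $\tilde u$, $e_4$, and the eigenvector of $Z_i$ corresponding to this eigenvalue. In particular, it is symmetric and block diagonal. Computing this eigenpair gives the last expression in (23), and hence (24), with
$$\psi(\xi)=\frac14+\frac{1-\xi}{4\sqrt{1+\xi^2}} .$$
Now $\sum_ib_i\psi(\beta_i)=\frac13+\frac2{3\sqrt{17}}\ne\frac12$, and the conclusion follows as before. ∎
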